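# Multi-Heavy Hadrons from Strangeness-rich QGP at Fixed Entropy and Exact Heavy Quark Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the yields of hadrons with two or three heavy quarks in statistical hadronization, conserving the numbers of $c,\bar c,b,\bar b$ in each event, for any distribution of these numbers. The yields, multi-bottom states included, are enclosed between explicit upper and lower bounds at every order in the heavy quark density. We also derive distribution-independent lower limits on $\Xi_{cc}$ and $\Omega_{ccc}$ in terms of $J/\psi$. We show that the suppression of multi-heavy hadrons predicted for strangeness-rich QGP is mostly due to comparing with chemical equilibrium at equal volume. For $T=140$ MeV, $\gamma_q=1.6$, $\gamma_s=3.2$, the suppression factors 0.23, 0.37, 0.11 of $J/\psi$, $\Xi_{cc}$, $\Omega_{ccc}$ become at least 0.67, 1.07, 0.95 at equal entropy.

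## 1 Introduction

A central heavy ion collision at the LHC makes of order ten charm pairs and one bottom pair per unit of rapidity. In the quark-gluon plasma (QGP), quarks from different hard collisions can meet. Hadrons with several heavy quarks therefore probe deconfinement and hadronization [1,2].

We work in the statistical hadronization model (SHM), with these assumptions:

1. Hard collisions fix the numbers of $c,\bar c,b,\bar b$ in each event. Their probability distribution is arbitrary.
2. These numbers do not change afterwards.
3. All hadrons form at one temperature $T$, with vanishing light flavor chemical potentials.
4. The entropy $S$ and strange pair yield $s$ of the light hadrons constrain the volume $V$ and the phase space occupancies $\gamma_q,\gamma_s$.
5. Heavy quarks are shared among hadrons according to Boltzmann phase space.

Kuznetsova and Rafelski [3,4] introduced the fourth condition into heavy flavor hadronization. They found that $\gamma_q,\gamma_s>1$ suppresses charmonium, $B_c$ and non-strange multi-heavy baryons relative to chemical equilibrium in the same volume. Their calculation is numerical and grand canonical, and it leaves out hadrons with more than one bottom quark.

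Small quark numbers have been treated in two ways. Current phenomenology fixes the net flavor, which leads to Bessel function factors [5–7]. The alternative is to fix the quark numbers and average over their distribution [8]. Kostyuk [9] and Becattini [10] did so for multi-heavy baryons, keeping the leading term of the partition function. This requires the *number* of multi-heavy hadrons per event to be small. Ref. [10] states, without a derivation, that a small heavy quark *density* suffices. Ref. [9] gives the next order in the grand canonical case. Neither gives an error bound.

We go beyond these results in three respects. We bound the yields from both sides at every order, with an error controlled by the density alone. We find relations between yields that need no knowledge of the heavy quark distribution. Finally, we limit the suppression that remains when the equilibrium reference also conserves entropy, and find that for $\Xi_{cc}$ it turns into an enhancement.

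Numerical examples refer to the LHC state of Refs. [3,4] with $s/S\simeq0.04$. Per unit of rapidity it has

$$
T=140\ {\rm MeV},\quad V=2300\ {\rm fm}^3,\quad \gamma_q=1.6,\quad\gamma_s=3.2,\quad N_c=10,\quad N_b=1, \tag{1}
$$

where $N_c,N_b$ are the mean pair numbers. All numbers below are hand evaluations of the formulas given. Yields are primary, that is, before decays.

Section 2 sets up the model, and section 3 derives the distribution-independent relations. Entropy and strangeness are treated in sections 4 and 5. Section 6 contains the bounds at all orders and the absolute yields. We conclude in section 7.

## 2 Statistical Hadronization at Fixed Quark Numbers

Let $\nu=(\nu_c,\nu_{\bar c},\nu_b,\nu_{\bar b})$ be the heavy quark numbers of an event, and $e_f$ the unit vector of flavor $f$. For such vectors we write

$$
|\nu|=\sum_f\nu_f,\qquad \nu!=\prod_f\nu_f!,\qquad A^\nu=\prod_fA_f^{\nu_f},\qquad (\nu)_\alpha=\frac{\nu!}{(\nu-\alpha)!},
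$$

with $(\nu)_\alpha=0$ unless $\alpha\le\nu$ in every component.

A hadron $h$ has heavy content $\alpha_h$, with $|\alpha_h|\le3$. It also has $q_h$ light and $s_h$ strange valence quarks or antiquarks. Its phase space density is

$$
n_h=\gamma_q^{q_h}\gamma_s^{s_h}n_h^{\rm eq},\qquad n_h^{\rm eq}=\frac{g_hT^3}{2\pi^2}W(m_h/T),\qquad W(z)=z^2K_2(z). \tag{2}
$$

At given $\nu$, the heavy hadron multiplicities $X_h$ have probability

$$
\frac1{Z(\nu)}\prod_h\frac{(Vn_h)^{X_h}}{X_h!},\qquad \sum_hX_h\alpha_h=\nu, \tag{3}
$$

where $Z(\nu)$ is the normalization. We set $Z=0$ if an argument is negative. Brackets $\langle\cdot\rangle_\nu$ denote the average with Eq. (3), and $\langle\cdot\rangle$ includes the average over events. The yield is $N_h=\langle X_h\rangle$. The grand canonical and Bessel function treatments correspond to particular distributions of $\nu$, so our results cover both.

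Shifting $X_h\to X_h+r_h$ in the sum over Eq. (3) gives the standard identity

$$
\Big\langle\prod_h(X_h)_{r_h}\Big\rangle_\nu=\prod_h(Vn_h)^{r_h}\;\frac{Z(\nu-\sum_hr_h\alpha_h)}{Z(\nu)}. \tag{4}
$$

Let $M_f$ count the hadrons whose only heavy constituent is one quark $f$, and let $A_f$ be the sum of their $n_h$. By the multinomial theorem these hadrons can be merged in Eq. (3) into one species of weight $VA_f$. Eq. (4) then shows that $\langle X_h\rangle_\nu$ and $\langle(M)_{\alpha_h}\rangle_\nu$ contain the same ratio of partition functions. With $\alpha=\alpha_h$ and $k=|\alpha|$,

$$
N_h=C_h\,\langle(M)_\alpha\rangle,\qquad C_h=\frac{n_h}{V^{k-1}A^\alpha}. \tag{5}
$$

This is the law of mass action in its factorial moment form, known from the kinetics of rare particles [11]. It holds for every distribution of $\nu$. We call $C_h$ the reduced yield. For example, $C_{J/\psi}$ is the $J/\psi$ yield per same-event pair of single charm and anticharm hadrons.

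We take the single heavy hadrons from Tables 1 and 4 of Ref. [3], with $m_{D_s}=1.968$ GeV. Writing $A_f=A_f^{\rm eq}\hat A_f$, we have at $T=140$ MeV

$$
\begin{aligned}
\hat A_c&=0.7112\gamma_q+0.1912\gamma_s+0.0690\gamma_q^2+0.0248\gamma_q\gamma_s+0.0038\gamma_s^2,\\
\hat A_b&=0.6984\gamma_q+0.1898\gamma_s+0.0775\gamma_q^2+0.0303\gamma_q\gamma_s+0.0040\gamma_s^2,
\end{aligned} \tag{6}
$$

with $A_c^{\rm eq}=1.398\times10^{-5}$ fm$^{-3}$ and $A_b^{\rm eq}=2.40\times10^{-15}$ fm$^{-3}$.

## 3 Relative heavy hadron yields

### 3.1 An exact check of the model

Ref. [3] proposed the ratio of mean yields $J/\psi\,\phi/(D_s\overline{D}_s)$ as a test of the SHM that depends on $T$ only. By Eq. (5), outside the grand canonical ensemble this ratio acquires the factor $\langle M_cM_{\bar c}\rangle/(\langle M_c\rangle\langle M_{\bar c}\rangle)$. For dilute, Poisson distributed pairs the factor is $1+1/N_c$ [8]. Its bottom analogue is 2 at $N_b=1$.

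The test becomes exact when the products are formed within each event. At given $V,\gamma_q,\gamma_s,\nu$, the grand canonical $\phi$ multiplicity has mean $Vn_\phi$ and is independent of the heavy hadrons. By Eq. (4), $\langle X_{J/\psi}X_\phi\rangle_\nu$ and $\langle X_{D_s}X_{\overline D_s}\rangle_\nu$ then share the factor $V^2\gamma_s^2Z(\nu-e_c-e_{\bar c})/Z(\nu)$. Averaging each over events gives

$$
\frac{\langle X_{J/\psi}X_\phi\rangle}{\langle X_{D_s}X_{\overline D_s}\rangle}=\frac{n^{\rm eq}_{J/\psi}\,n^{\rm eq}_\phi}{(n^{\rm eq}_{D_s})^2}. \tag{7}
$$

This holds at fixed $T$ for arbitrary correlated fluctuations of $V,\gamma_q,\gamma_s$ and $\nu$. The same derivation applies to $\Upsilon\phi/(B_s\overline B_s)$ and $B_c^+\phi/(B_s^0D_s^+)$.

### 3.2 Lower limits on multi-charm baryons

Charm need not spread over the whole fireball. Suppose that each event consists of cells $i$ that hadronize separately according to Eq. (3), with common $T,\gamma_q,\gamma_s$ and volumes $V_i\ge V_0$. The volumes and quark numbers may have any joint distribution that is symmetric under charge conjugation.

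Let $M_i$ and $\bar M_i$ count single charm and anticharm hadrons in cell $i$. Define $N_1=\langle\sum_iM_i\rangle$ and $Y_h=N_hA_c^k/n_h$. Applying Eq. (5) in each cell gives

$$
Y_{J/\psi}=\Big\langle\sum_i\frac{M_i\bar M_i}{V_i}\Big\rangle,\quad
Y_{\Xi_{cc}}=\Big\langle\sum_i\frac{(M_i)_2}{V_i}\Big\rangle,\quad
Y_{\Omega_{ccc}}=\Big\langle\sum_i\frac{(M_i)_3}{V_i^2}\Big\rangle .
$$

We use $2M\bar M\le M^2+\bar M^2$, charge conjugation, and $M^2=(M)_2+M$ to obtain

$$
Y_{\Xi_{cc}}\ge Y_{J/\psi}-\frac{N_1}{V_0}. \tag{8}
$$

Since $M(M-1)^2=(M)_3+(M)_2$, the Cauchy–Schwarz inequality gives

$$
Y_{\Xi_{cc}}^2\le N_1\Big\langle\sum_i\frac{M_i(M_i-1)^2}{V_i^2}\Big\rangle\le N_1\Big(Y_{\Omega_{ccc}}+\frac{Y_{\Xi_{cc}}}{V_0}\Big).
$$

The function $y(y-N_1/V_0)$ increases for $y\ge N_1/V_0$. If $Y_{J/\psi}\ge2N_1/V_0$, we may therefore insert Eq. (8):

$$
Y_{\Omega_{ccc}}\ge\frac1{N_1}\Big(Y_{J/\psi}-\frac{N_1}{V_0}\Big)\Big(Y_{J/\psi}-\frac{2N_1}{V_0}\Big). \tag{9}
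$$

Both limits are sharp. They become equalities for one cell with fixed $M=\bar M$, which is the dilute limit of a fixed number of pairs. For one dilute cell with a Poisson mean of ten pairs, they give 100% and 90% of the actual yields.

Thus the statistically produced $J/\psi$ and open charm yields set a floor for multi-charm baryons. Incomplete diffusion of charm, or mixing of centralities, cannot bring the yields below it.

## 4 Entropy in Hadronization

### 4.1 Choice of the equilibrium reference

The entropy of QGP can be accommodated in hadrons by a larger volume at $\gamma_q=\gamma_s=1$, or by larger occupancies at unchanged volume. Both options are described in Ref. [3]. The suppression reported there is measured against a third state, which has unit occupancies *and* unchanged volume, and hence less entropy than the plasma. We compare the two options that conserve entropy.

Let $\sigma$ be the light hadron entropy density, and let $\hat\sigma=\sigma(\gamma_q,\gamma_s)/\sigma(1,1)$ at fixed $T$. An equilibrium state of the same entropy has volume $\hat\sigma V$. Eq. (5) gives exactly

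$$
\mathcal R^V_h\equiv\frac{C_h}{C_h^{\rm eq}}\bigg|_V=\frac{\gamma_q^{q_h}\gamma_s^{s_h}}{\hat A^\alpha},\qquad
\mathcal R^S_h\equiv\frac{C_h}{C_h^{\rm eq}}\bigg|_S=\hat\sigma^{\,k-1}\,\mathcal R^V_h . \tag{10}
$$

A rescaling known from light hadron fits [12] shows what to expect. Under $\gamma_{q,s}\to t\gamma_{q,s}$ and $V\to V/t^2$, the Boltzmann yields of light mesons do not change. If $A_f$ contained only mesons, $C_h$ would be unchanged for multi-heavy mesons and would grow by $t$ for multi-heavy baryons. To turn this expectation into an inequality we need a lower bound on $\hat\sigma$.

### 4.2 Lower bound on the entropy density

We use Bose statistics for pions and Boltzmann statistics for the other light hadrons $j$. Let $\gamma_s\ge\gamma_q\ge1$ and $x_j=q_j\ln\gamma_q+s_j\ln\gamma_s<m_j/T$. Then

$$
\sigma_j=n_j^{\rm eq}e^{x_j}(\kappa_j-x_j),\qquad \kappa_j=\kappa(m_j/T),\qquad \kappa(z)=4+z\frac{K_1(z)}{K_2(z)}, \tag{11}
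$$

$$
\sigma_\pi=\frac{3T^3}{2\pi^2}\sum_{l\ge1}\frac{e^{lx_\pi}}{l^4}\,W\!\Big(\frac{lm_\pi}T\Big)\Big[\kappa\Big(\frac{lm_\pi}T\Big)-lx_\pi\Big]. \tag{12}
$$

Here $\kappa=1+\langle E\rangle/T$, with $\langle E\rangle$ the thermal mean energy. Equipartition gives $3T=\langle p^2/E\rangle\le2\langle E-m\rangle$, so $\kappa(z)\ge z+5/2$. Every term of Eq. (12) is therefore positive, and truncating the series gives a lower bound.

The heavy resonances are poorly known, but their spectrum is not needed. Split the hadrons into an explicit list $L$ and a remainder with masses $m_j\ge m_*$. Every hadron has $x_j\ge2\ln\gamma_q$, and $e^x(\kappa-x)$ increases for $x<\kappa-1$. Each state of the remainder thus obeys

$$
\frac{\sigma_j}{\sigma_j^{\rm eq}}\ge G\equiv\gamma_q^2\Big(1-\frac{2\ln\gamma_q}{m_*/T+5/2}\Big). \tag{13}
$$

Suppose that $\sigma(1,1)\le\sigma_{\max}$. The equilibrium entropy density $r$ of the remainder then lies between 0 and $\sigma_{\max}-\sigma_L^{\rm eq}$. Eq. (13) gives $\hat\sigma\ge(\sigma_L+Gr)/(\sigma_L^{\rm eq}+r)$. The right side is monotonic in $r$, so

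$$
\hat\sigma\ge\min\left\{\frac{\sigma_L}{\sigma_L^{\rm eq}},\ \frac{\sigma_L+G(\sigma_{\max}-\sigma_L^{\rm eq})}{\sigma_{\max}}\right\}. \tag{14}
$$

Eqs. (10) and (14) limit the suppression of every multi-heavy hadron at any $T$, whatever the masses, spins and flavors of the unlisted resonances.

### 4.3 Suppression at equal entropy

At $T=140$ MeV we use the list in Table 1 and $m_*=0.95$ GeV. The broad $f_0(500)$ and $K_0^*(700)$ are not counted as hadrons of the model. We take $\sigma_{\max}=4T^3$, to be compared with the lattice QCD value of about $3.6\,T^3$ [13].

**Table 1.** Equilibrium densities at $T=140$ MeV in units of $T^3/2\pi^2$, antiparticles included. The $\eta$ counts as half $q\bar q$ and half $s\bar s$. Each row after the first contributes $e^x(\sigma^{\rm eq}-xn^{\rm eq})$ to $\sigma_L$.

| states | $(q,s)$ | $n^{\rm eq}$ | $\sigma^{\rm eq}$ |
|---|---|---|---|
| $\pi$ (138 MeV) | (2,0) | 5.37 | 22.51 |
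| $\rho,\omega,\frac12\eta$ | (2,0) | 1.189 | 9.68 |
| $K,K^*$ | (1,1) | 2.078 | 14.84 |
| $\phi,\frac12\eta$ | (0,2) | 0.213 | 1.653 |
| $N,\Delta$ | (3,0) | 0.469 | 4.83 |
| $\Lambda,\Sigma,\Sigma^*$ | (2,1) | 0.197 | 2.26 |
| $\Xi,\Xi^*$ | (1,2) | 0.0435 | 0.549 |
| $\Omega$ | (0,3) | 0.0031 | 0.046 |

In these units $\sigma_L^{\rm eq}=56.4$ and $\sigma_{\max}=79.0$. For the state of Eq. (1), six terms of Eq. (12) give $\sigma_\pi>48.8$. The other rows give 132.7, and $G=2.30$. Hence

$$
\hat\sigma\ge\frac{181.5+2.30\times22.6}{79.0}>2.95 .
$$

Table 2 shows the result for this and three other choices of occupancies.

**Table 2.** Reduced yields relative to chemical equilibrium at $T=140$ MeV. Each pair gives $\mathcal R^V$ (equal volume), followed by the lower bound on $\mathcal R^S$ (equal entropy).

| $\gamma_q$ | $\gamma_s$ | $\hat A_c$ | $\hat\sigma\ge$ | $c\bar c$ | $\Xi_{cc}$ | $\Omega_{ccc}$ |
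|---|---|---|---|---|---|---|
| 1 | 1.5 | 1.113 | 1.12 | 0.81; 0.90 | 0.81; 0.90 | 0.73; 0.90 |
| 1.6 | 1.6 | 1.694 | 2.36 | 0.35; 0.82 | 0.56; 1.31 | 0.21; 1.14 |
| 1.6 | 2.4 | 1.891 | 2.65 | 0.28; 0.74 | 0.45; 1.18 | 0.15; 1.03 |
| 1.6 | 3.2 | 2.092 | 2.95 | 0.23; 0.67 | 0.37; 1.07 | 0.11; 0.95 |

In the last row, a more than fourfold suppression of charmonium shrinks to at most a factor 1.5. The ninefold suppression of $\Omega_{ccc}$ shrinks to at most 5%. The $\Xi_{cc}$ is enhanced in all three rows with $\gamma_q=1.6$. For $b\bar b$, $\Xi_{bb}$ and $\Omega_{bbb}$, the last row gives $\mathcal R^S\ge0.65$, 1.05 and 0.91.

The bounds do depend on the single heavy spectrum, which may contain unobserved baryons [14]. If we double the weight of all charm baryons, the last row has $\mathcal R^V=0.20$, 0.33, 0.09 and $\mathcal R^S\ge0.59$, 0.95, 0.79. Most of the suppression still disappears, but the bound then no longer establishes an enhancement of $\Xi_{cc}$.

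## 5 Strangeness in Hadronization

### 5.1 When strangeness suppresses quarkonium

We now isolate the effect of strangeness. Let $\bar s_Q=\partial\ln A_Q/\partial\ln\gamma_s$, the mean number of strange valence quarks in a single heavy hadron of flavor $Q$. At fixed volume, $\partial\ln C_{Q\bar Q}/\partial\ln\gamma_s=-2\bar s_Q$. This is the mechanism of Ref. [3], and it is always negative.

Strange hadrons also carry entropy. Their pair density is $s/V=\frac12\sum_js_jn_j$, and Eq. (11) gives

$$
\frac{\partial\ln\sigma}{\partial\ln\gamma_s}=2\theta\,\frac sS,\qquad
\theta=\frac{\sum_js_jn_j(\kappa_j-1-x_j)}{\sum_js_jn_j}.
$$

Inserting $V=S/\sigma$ in Eq. (5), we find

$$
\frac{\partial\ln C_{Q\bar Q}}{\partial\ln\gamma_s}\bigg|_{T,S,\gamma_q}=-2\Big(\bar s_Q-\theta\,\frac sS\Big). \tag{15}
$$

Added strangeness therefore lowers the reduced quarkonium yield at fixed entropy if and only if $\bar s_Q>\theta s/S$. For the states of Table 1 alone, in equilibrium, $\theta s/S=0.167$, while $\bar s_c=0.224$. Three quarters of the fixed-volume effect cancel.

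### 5.2 Comparison at equal strangeness

An equilibrium state at the same $T$ cannot in general match both $S$ and $s$. We could choose its volume to match $s$ instead. For $\gamma_s\ge\gamma_q\ge1$, every strange hadron has $n_j\ge\gamma_q\gamma_sn_j^{\rm eq}$. The matching volume is thus at least $\gamma_q\gamma_sV$, and for any light hadron spectrum

$$
\frac{C_h}{C_h^{\rm eq}}\bigg|_s\ge(\gamma_q\gamma_s)^{k-1}\,\mathcal R^V_h . \tag{16}
$$

For charmonium in the state of Eq. (1), the right side exceeds 1.16. There is no suppression at equal strangeness yield.

## 6 Yields of multi-heavy hadrons

### 6.1 Depletion of the heavy quark supply

It remains to express the yields through the initial numbers $\nu$. Define

$$
\Phi(\nu)=\frac{\nu!\,Z(\nu)}{V^{|\nu|}A^\nu},\qquad R_\alpha(\nu)=\frac{\Phi(\nu-\alpha)}{\Phi(\nu)}\quad(\alpha\le\nu).
$$

Eq. (4) becomes

$$
N_h=C_h\,\big\langle(\nu)_\alpha R_\alpha(\nu)\big\rangle . \tag{17}
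$$

Setting $R_\alpha=1$ gives the formulas of Refs. [9,10]. The factor $R_\alpha$ accounts for the competition among multi-heavy hadrons for the same quarks.

Let $C_\beta$ be the sum of $C_h$ over hadrons of heavy content $\beta$. Sums over $\beta$ run over $|\beta|=2,3$, and terms with a factor $\beta_f=0$ are absent. Averaging the constraint in Eq. (3) with Eq. (4) gives

$$
\nu_fZ(\nu)=\sum_h\alpha_{h,f}\,Vn_h\,Z(\nu-\alpha_h).
$$

For $\nu_f\ge1$ we multiply by $(\nu-e_f)!/(V^{|\nu|}A^\nu)$ and obtain

$$
\Phi(\nu)=\Phi(\nu-e_f)+\sum_\beta\beta_fC_\beta\,(\nu-e_f)_{\beta-e_f}\,\Phi(\nu-\beta). \tag{18}
$$

With only $|\beta|=2$ this is the monomer-dimer recursion [15]. Since $\Phi(0)=1$ and all terms are non-negative, $\Phi$ is non-decreasing in each argument. Hence $0<R_\alpha\le1$.

For any $\alpha\le\nu$ with $|\alpha|=k$, write $\alpha=e_{f_1}+\dots+e_{f_k}$ in a fixed order of flavors. Let $\alpha^{(i)}$ be the sum of the first $i$ terms. We apply Eq. (18) at $\nu-\alpha^{(i-1)}$ with $f=f_i$, sum over $i$, and divide by $\Phi(\nu)$. The differences of $\Phi$ telescope, leaving the linear equation

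$$
R=1-\mathcal TR,\qquad
(\mathcal TR)_\alpha=\sum_{i=1}^k\sum_\beta\beta_{f_i}C_\beta\,(\nu-\alpha^{(i)})_{\beta-e_{f_i}}\,R_{\alpha^{(i-1)}+\beta}. \tag{19}
$$

The coefficients of $\mathcal T$ are non-negative. They vanish unless $\alpha^{(i-1)}+\beta\le\nu$, so the system is closed.

### 6.2 Upper and lower bounds at every order

Eq. (19) has the sign structure that Lieb and Penrose used to bound the fugacity series of a repulsive gas [16], and we adapt their argument. Iterating $J$ times gives

$$
R=\sum_{j=0}^{J-1}(-\mathcal T)^j1+(-\mathcal T)^JR .
$$

Since $0<R\le1$, we have $0\le\mathcal T^JR\le\mathcal T^J1$.

To bound $\mathcal T^J1$, define

$$
\epsilon(\nu)=\max_{f:\,\nu_f\ge1}\sum_\beta\beta_fC_\beta\,(\nu-e_f)_{\beta-e_f}. \tag{20}
$$

For each $i$, the coefficients in Eq. (19) sum to at most $\epsilon$, because $\nu-\alpha^{(i)}\le\nu-e_{f_i}$. The index $\alpha^{(i-1)}+\beta$ has size at most $i+2$. Induction on $J$ then gives $(\mathcal T^J1)_\alpha\le a_J(k)\epsilon^J$, where the numbers

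$$
a_0(k)=1,\qquad a_{J+1}(k)=\sum_{i=1}^ka_J(i+2)
$$

are non-decreasing in $k$.

Let $y(t)$ be the power series solving $y=1+ty^3$. It obeys $y^k=1+t\sum_{i=1}^ky^{i+2}$, so $a_J(k)$ is the coefficient of $t^J$ in $y^k$. Lagrange inversion gives this coefficient, and we arrive at

$$
0\le(-1)^J\Big[R_\alpha-\sum_{j=0}^{J-1}(-1)^j(\mathcal T^j1)_\alpha\Big]\le\frac k{3J+k}\binom{3J+k}{J}\,\epsilon^J . \tag{21}
$$

Eq. (21) holds for every $J\ge1$, every $\nu\ge\alpha$ and every spectrum. The partial sums lie alternately above and below the exact value, and they converge to it when $\epsilon<4/27$. Each partial sum is a polynomial in $\nu$, so its event average needs only finitely many moments.

Because $C_\beta\propto V^{1-|\beta|}$, the parameter $\epsilon$ is bounded by a function of the densities $\nu_f/V$ alone. The error therefore does not grow with the size of the system. The case $J=1$, namely $1-k\epsilon\le R_\alpha\le1$, proves the statement of Ref. [10] quoted in the introduction.

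For $J=2$ we use the identity $(\mu)_\beta-(\mu-e_f)_\beta=\beta_f(\mu-e_f)_{\beta-e_f}$, which gives

$$
\delta_\alpha\equiv(\mathcal T1)_\alpha=\sum_\beta C_\beta\big[(\nu)_\beta-(\nu-\alpha)_\beta\big].
$$

Let $F_\alpha=\langle(\nu)_\alpha\rangle$, and let a bar denote the event average with weight $(\nu)_\alpha/F_\alpha$. Then

$$
N_h=C_hF_\alpha\bar R_\alpha,\qquad
1-\bar\delta_\alpha\le\bar R_\alpha\le1-\bar\delta_\alpha+\tfrac12k(k+5)\,\overline{\epsilon^2}. \tag{22}
$$

Events with many heavy quarks need no separate treatment, since Eq. (21) holds for all $\nu$.

### 6.3 Yields of hadrons with two and three heavy quarks

Let $\nu_c=\nu_{\bar c}$ and $\nu_b=\nu_{\bar b}$ be independent Poisson variables. Weighting a Poisson variable with $(\nu_Q)_k$ shifts it by $k$. For quarkonium we also use $\nu_Q^2=(\nu_Q)_2+\nu_Q$. Denote the other heavy flavor by $Q'$, and put $C_\times=C_{b\bar c}+C_{bc}$. The terms with $|\beta|=2$ give

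$$
\begin{aligned}
\bar\delta_{kQ}&=k\big[C_{Q\bar Q}(N_Q+k)+C_{QQ}(2N_Q+k-1)+C_\times N_{Q'}\big],\\
\bar\delta_{Q\bar Q}&=C_{Q\bar Q}(2\mu_Q-1)+4C_{QQ}(\mu_Q-1)+2C_\times N_{Q'},\\
\bar\delta_{b\bar c}&=\sum_{Q}\big[C_{Q\bar Q}(N_Q+1)+2C_{QQ}N_Q\big]+C_\times(N_c+N_b+2)-C_{b\bar c}.
\end{aligned} \tag{23}
$$

The first line is for a baryon with $k$ quarks $Q$, and $\mu_Q=(N_Q^2+3N_Q+1)/(N_Q+1)$.

As an example we keep the lowest S-wave multiplets, with the following masses in GeV. The unobserved baryons follow the lattice results of Ref. [17], and the $B_c^*$ mass is an assumed value.

- Mesons: $c\bar c$ 2.978, 3.097; $b\bar c$ 6.275, 6.33; $b\bar b$ 9.399, 9.460.
- Non-strange baryons: $ccq$ 3.621, 3.692; $bcq$ 6.943, 6.959, 6.985; $bbq$ 10.143, 10.178.
- Strange baryons: $ccs$ 3.738, 3.822; $bcs$ 6.998, 7.032, 7.059; $bbs$ 10.273, 10.308.
- Triple heavy baryons: $ccc$ 4.796; $ccb$ 8.007, 8.037; $cbb$ 11.195, 11.229; $bbb$ 14.366.

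For the state of Eq. (1), Eq. (5) gives

$$
(C_{c\bar c},C_{b\bar c},C_{b\bar b})=(1.68,\,2.16,\,4.44)\times10^{-3},\qquad
(C_{cc},C_{bc},C_{bb})=(1.95,\,2.45,\,1.90)\times10^{-4}.
$$

As a check, including all charmonia listed in Ref. [3] raises $C_{c\bar c}$ to $1.9\times10^{-3}$, in agreement with the value of about $2\times10^{-3}$ found there.

The triple heavy $C_\beta$ lie between about $2\times10^{-7}$ and $4\times10^{-7}$, and add less than $3\times10^{-4}$ to $\bar\delta$. With $w=\nu_c+2\nu_b$, Eq. (20) gives $\epsilon\le2.42\times10^{-3}w+6\times10^{-7}w^2$. Inserting these values in Eq. (22) gives Table 3.

**Table 3.** Primary yields per unit of rapidity for the state of Eq. (1), without antiparticles. The $ccq$ and $bbq$ rows sum over spin and isospin. The range of $\bar R_\alpha$ encloses the exact result for the stated inputs and does not include their uncertainty.

| hadron | $C_h$ | $F_\alpha$ | $\bar R_\alpha$ | $N_h$ |
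|---|---|---|---|---|
| $J/\psi$ | $9.65\times10^{-4}$ | 110 | 0.948–0.958 | $0.10$ |
| $ccq$ | $1.36\times10^{-4}$ | 100 | 0.946–0.956 | $1.3\times10^{-2}$ |
| $\Omega_{ccc}$ | $1.92\times10^{-7}$ | 1000 | 0.914–0.932 | $1.8\times10^{-4}$ |
| $B_c(0^-)$ | $7.09\times10^{-4}$ | 10 | 0.939–0.950 | $6.7\times10^{-3}$ |
| $\Upsilon(1S)$ | $2.94\times10^{-3}$ | 2 | 0.932–0.944 | $5.5\times10^{-3}$ |
| $bbq$ | $1.36\times10^{-4}$ | 1 | 0.923–0.936 | $1.3\times10^{-4}$ |
| $\Omega_{bbb}$ | $3.75\times10^{-7}$ | 1 | 0.871–0.897 | $3.3\times10^{-7}$ |

The leading order formula is too high by 4–15%. Already at $J=2$, Eq. (21) fixes each yield to $\pm1.5\%$ or better.

The choice of distribution matters more for bottom. As Kostyuk pointed out [9], the Bessel function treatment implies a pair distribution narrower than Poisson. In the dilute limit its factorial moments are $u^kI_k(2u)/I_0(2u)$, with $u$ fixed by the mean. At $N_b=1$ one has $u^2=1.67$, so that $F_{bb}=0.67$ and $F_{bbb}=0.33$ replace the values 1 in Table 3.

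Finally, we can carry the result of section 4 over to absolute yields. Take the same distribution of $\nu$ in both states. The equilibrium state has $\bar R_\alpha\le1$, so

$$
\frac{N_h}{N_h^{\rm eq}}\bigg|_S\ge\mathcal R_h^S\,(1-\bar\delta_\alpha). \tag{24}
$$

The right side is at least 0.63 for $J/\psi$, 1.01 for $\Xi_{cc}$ and 0.86 for $\Omega_{ccc}$.

## 7 Conclusions

We have treated heavy flavor hadronization of strangeness-rich QGP with the heavy quark numbers conserved in every event. Eqs. (17) and (21) enclose every yield at every order, for any initial distribution, with an error set by the heavy quark density. They include the multi-bottom states left open in Ref. [3], and contain the formulas of Refs. [9,10] as their first term.

Three relations need no input on heavy quark production. Eq. (7) makes the $J/\psi\,\phi/(D_s\overline D_s)$ test exact and extends it to bottom. Eqs. (8) and (9) give sharp lower limits on $\Xi_{cc}$ and $\Omega_{ccc}$, even when charm is unevenly spread over the fireball.

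The suppression of multi-heavy hadrons found in Ref. [3] holds at equal volume, but most of it is absent at equal entropy. For the LHC state considered there, the reduced charmonium yield falls by at most one third, that of $\Omega_{ccc}$ by at most 5%, and that of $\Xi_{cc}$ rises.

These are statements within the SHM. The numerical limits refer to $T=140$ MeV, to Eq. (6), and to an equilibrium entropy density of at most $4T^3$. Comparison with data also requires decay feeding, production outside the plasma, and the degree of bottom thermalization, which may be incomplete [7].

## References

1. P. Braun-Munzinger, J. Stachel, Phys. Lett. B **490**, 196 (2000).
2. M. Schroedter, R. L. Thews, J. Rafelski, Phys. Rev. C **62**, 024905 (2000).
3. I. Kuznetsova, J. Rafelski, Eur. Phys. J. C **51**, 113 (2007), arXiv:hep-ph/0607203.
4. I. Kuznetsova, J. Rafelski, arXiv:0801.0788.
5. A. Andronic et al., JHEP **07**, 035 (2021), arXiv:2104.12754; A. Andronic, P. Braun-Munzinger, K. Redlich, J. Stachel, arXiv:2604.07564.
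6. S. Zhao, M. He, arXiv:2407.05234.
7. A. Andronic et al., arXiv:2209.14562.
8. M. I. Gorenstein, A. P. Kostyuk, H. Stöcker, W. Greiner, Phys. Lett. B **509**, 277 (2001).
9. A. P. Kostyuk, arXiv:nucl-th/0502005.
10. F. Becattini, Phys. Rev. Lett. **95**, 022301 (2005).
11. C. M. Ko et al., Phys. Rev. Lett. **86**, 5438 (2001).
12. F. Becattini et al., Phys. Rev. C **69**, 024905 (2004).
13. A. Bazavov et al. (HotQCD), Phys. Rev. D **90**, 094503 (2014).
14. M. He, R. Rapp, Phys. Lett. B **795**, 117 (2019).
15. O. J. Heilmann, E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).
16. E. H. Lieb, J. Math. Phys. **4**, 671 (1963); O. Penrose, J. Math. Phys. **4**, 1488 (1963).
17. Z. S. Brown, W. Detmold, S. Meinel, K. Orginos, Phys. Rev. D **90**, 094507 (2014).
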